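\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Ultraroots of non-commutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henson, Raynaud and Rizzo proved that the corners $eL_1(M)f$ of non-commutative $L_1$-spaces form an axiomatizable class of operator spaces. We prove the same for the corners of $L_p$-spaces, $1<p<\infty$, and deduce that a separable operator space is a non-commutative $L_p$-space as soon as one of its ultrapowers is. Without matrix norms both statements fail for all $1\le p<\infty$, $p\ne2$: an explicit inductive limit of finite dimensional Schatten classes is isometric to no corner, although it has an ultrapower isometric to a non-commutative $L_p$-space. We then determine all separable Banach spaces having such an ultrapower. The exceptional ones come from von Neumann algebras of type $\mathrm{III}_0$.
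\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}\noindent
An ultraproduct of classical $L_p$-spaces is an $L_p$-space \cite{DK}, and so is every \emph{ultraroot} of an $L_p$-space, that is, every Banach space having an ultrapower isometric to it \cite{He}. These two facts together say that the class of $L_p$-spaces is \emph{axiomatizable}: it can be described by first order conditions on the norms of linear combinations of finitely many vectors.\smallskip

For the $L_p$-spaces of von Neumann algebras the first fact remains true, by theorems of U. Groh \cite{Gr} and Y. Raynaud \cite{Ra}. The second does not. C.W. Henson, Y. Raynaud and A. Rizzo \cite{HRR} showed that if $p\neq2$ and $H,K$ are Hilbert spaces of different infinite dimensions, then the Schatten class $S_p(H,K)$ is not a non-commutative $L_p$-space, whereas one of its ultrapowers is. This example is a \emph{corner} $eL_p(M)f$, where $e,f$ are projections in a von Neumann algebra $M$. The same authors proved that for $p=1$ the class of corners is axiomatizable in the language of operator spaces. Their result leaves two questions open. Is the class of corners axiomatizable when $p>1$? And can the matrix norms be dispensed with? We show that the answer to the first question is yes, and that for $p\neq2$ the answer to the second is no.\smallskip

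Section \ref{sec:os} deals with operator spaces. Theorem \ref{t:corners} states that the corners form an axiomatizable class for every $1\le p<\infty$. By Corollary \ref{c:separable}, examples like those of \cite{HRR} are necessarily non-separable: a separable operator space is a non-commutative $L_p$-space whenever one of its ultrapowers is.\smallskip

The counterexample for Banach spaces is Theorem \ref{t:example} in Section \ref{sec:example}. Put $N_k=2^{3^k}$ and $n_m=\prod_{k\le m}(N_k+1)$, and let $X_p$ be the inductive limit of the isometries $S_p^{n_{m-1}}\to S_p^{n_m}$ given by
\begin{equation}\label{eq:limit}
x\longmapsto 2^{-1/p}\,x\ \oplus\ (2N_m)^{-1/p}\,(\underbrace{x^t\oplus\dots\oplus x^t}_{N_m\text{ times}}),
\end{equation}
where $x^t$ is the transposed matrix. Every non-trivial ultrapower of $X_p$ over $\N$ is isometric to a non-commutative $L_p$-space, but for $p\ne2$ the space $X_p$ is not isometric to any corner.\smallskip

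In Section \ref{sec:classification} we find all separable Banach space ultraroots of non-commutative $L_p$-spaces, $p\neq2$. According to Theorem \ref{t:classification} they are the spaces $L_p(N)\oplus_pL_p(R)^\alpha$, where $R$ is zero or of type $\mathrm{III}_0$, $\alpha$ is an anti-automorphism of $R$ of period two which fixes the centre and acts freely on the flow of weights, and $L_p(R)^\alpha$ is the space of its fixed points.\smallskip

Apart from \cite{HRR}, the closest earlier results known to us are the following. Y. Dabrowski \cite[Th.\ 19]{Da} axiomatized von Neumann preduals in a language containing the matrix norms, the matrix order and the trace. For Banach lattices, Raynaud \cite{Ra2} used the rigidity of isometries to remove the order from the language. A reflexive operator space is completely contractively complemented in its ultrapowers, and such subspaces of non-commutative $L_p$-spaces have been described in the Schatten classes \cite{LRR} and under additional hypotheses on the projection (see \cite{Ar} and the references there). We do not use projections for $p>1$. Instead we use the fact, which goes back to \cite{JRS,Sh}, that isometries can be moved from one exponent to another, and we show that elementary substructures can be moved as well. Behind Sections \ref{sec:example} and \ref{sec:classification} lies a phenomenon found by H. Ando and U. Haagerup \cite{AH}: ultrapowers of type $\mathrm{III}_0$ factors have a non-trivial centre.

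\section{Preliminaries}\label{sec:prelim}\noindent
All spaces are complex, isometries are linear, and $1\le p,q<\infty$. For von Neumann algebras we refer to \cite{Ta}, and for Haagerup's $L_p$-spaces to \cite[\S1]{RX} and \cite[\S2]{JRS}.\medskip

\noindent{\sc Corners and Mazur maps.}
Let $M$ be a von Neumann algebra. Its continuous core $\widetilde M$ carries a trace $\tau$ and a dual action $(\theta_s)$ with $\tau\circ\theta_s=e^{-s}\tau$, and $L_p(M)$ consists of the $\tau$-measurable operators $x$ with $\theta_s(x)=e^{-s/p}x$. We identify $\varphi\in M_*$ with its density $h_\varphi\in L_1(M)$. A linear map $T$ between subspaces of $L_p(M)$ and $L_p(N)$ is a complete isometry if and only if, for every $n$, the map $\mathrm{id}\otimes T$ is isometric for the norms of $L_p(M_n\otimes M)$ and $L_p(M_n\otimes N)$ \cite[\S2]{JRS}.\smallskip

The \emph{Mazur map} $\mu_{p,q}:L_p(M)\to L_q(M)$ sends an element with polar decomposition $u|x|$ to $u|x|^{p/q}$. It is a homeomorphism, uniformly continuous on balls \cite{Ra}, and $\norm{\mu_{p,q}(x)}_q^q=\norm{x}_p^p$. For a map $T$ between subsets of $L_p$-spaces we write
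$$T^{(q)}=\mu_{p,q}\circ T\circ\mu_{q,p}.$$

For a triple $V=(M,e,f)$ with projections $e,f\in M$ we put $L_p(V)=eL_p(M)f$. Then $\mu_{p,q}(L_p(V))=L_q(V)$ and $L_1(V)^*=fMe$. Cutting $M$ down by the product of the central supports of $e$ and $f$ does not change $L_p(V)$. Afterwards both central supports equal $1$, and we call such a triple \emph{reduced}. If $v^*v=e$ and $vv^*=f$, the maps $x\mapsto xv$ are complete isometries of $L_p(V)$ onto $L_p(eMe)$ and commute with the Mazur maps.\smallskip

A $*$-isomorphism or $*$-anti-isomorphism $\beta:M\to N$ extends canonically to the cores. The extension preserves $\tau$, commutes with $\theta$ and sends $h_\varphi$ to $h_{\varphi\circ\beta^{-1}}$. It therefore induces surjective isometries $L_p(M)\to L_p(N)$ which commute with the Mazur maps. All these maps are again denoted by $\beta$.\medskip

\noindent{\sc Ultraproducts.}
Let $\U$ be an ultrafilter. By \cite{Gr,Ra} (see also \cite{HRR,RX}), the dual $\M$ of an ultraproduct $(L_1(M_i))_\U$ is a von Neumann algebra which contains the C$^*$-algebra $(M_i)_\U$ as a weak$^*$-dense subalgebra, and
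$$(L_p(M_i))_\U=L_p(\M)$$
completely isometrically. These identifications respect positive cones, absolute values, Mazur maps and the left and right actions of $(M_i)_\U$. In particular an ultraproduct of corners is a corner. If all $M_i$ equal $M$ we write $\M=M^\U$. A Banach space $X$ is always regarded as a subspace of its ultrapower $X_\U$.\medskip

\noindent{\sc Model theory.}
We use continuous logic as in \cite{BBHU}, with variables ranging over the unit ball. In the language of Banach spaces the isomorphisms are the surjective isometries, and in that of operator spaces they are the surjective complete isometries. We write $X\prec Y$ if $X$ is an elementary substructure of $Y$. Besides \L o\'s's theorem, which gives $X\prec X_\U$, we need three results.
\begin{itemize}
\item The Tarski--Vaught test \cite[Prop.\ 4.5]{BBHU}: a closed subspace $X\subset Y$ is elementary if and only if, for every formula $F$ and every tuple $a$ in the unit ball of $X$, the infima of $F(\cdot,a)$, evaluated in $Y$, over the unit balls of $X$ and of $Y$ coincide.
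\item The Keisler--Shelah theorem \cite[Th.\ 5.7]{BBHU}: if families $a$ in $X$ and $b$ in $Y$ give the same value to every formula, then for some $\U$ there is an isomorphism $X_\U\to Y_\U$ sending $a$ to $b$.
\item A class closed under isomorphisms is axiomatizable if and only if it is closed under ultraproducts and ultraroots \cite[Prop.\ 5.14]{BBHU}.
\end{itemize}\medskip

\noindent{\sc Jordan structures.}
We write $x\circ y=\frac12(xy+yx)$ and $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. A weak$^*$-closed subspace of a von Neumann algebra which is stable under the latter product is a JBW$^*$-triple. The following facts can be found in \cite{Chu}. Surjective isometries between JB$^*$-triples preserve the triple product. The range of a contractive projection on a JB$^*$-triple is isometric to a JB$^*$-triple. A JBW$^*$-triple has a unique predual and a separately weak$^*$-continuous product. For a tripotent $u=\{u,u,u\}$ in a JBW$^*$-triple $W$, the space $W_2(u)=\{x:\{u,u,x\}=x\}$ is a JBW$^*$-algebra with product $\{x,u,y\}$ and unit $u$. If $W$ is a von Neumann algebra, then $W_2(u)=uu^*Wu^*u$, and $x\mapsto u^*x$ identifies it with the von Neumann algebra $u^*uWu^*u$.\medskip

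\noindent{\sc The flow of weights.}
The flow of weights of $M$ is the restriction of $\theta$ to the centre $Z$ of $\widetilde M$. Its fixed point algebra is the centre of $M$. For $\varphi\in M_*^+$ put $e_\varphi=\chi_{(1,\infty)}(h_\varphi)$ and $\widehat\varphi(z)=\tau(e_\varphi z)$, $z\in Z$. The functional $\widehat\varphi$ agrees with $\varphi$ on the centre of $M$. U. Haagerup and E. St\o rmer \cite{HS} proved that
\begin{equation}\label{eq:HS}
\widehat\varphi\circ\theta_s\ge e^{-s}\widehat\varphi\quad(s\ge0),\qquad
\inf_u\norm{u\varphi u^*-\psi}=\norm{\widehat\varphi-\widehat\psi},
\end{equation}
where $u$ runs through the unitaries of $M$. If $M_*$ is separable, the ergodic components of the flow are the flows of the factors in the central decomposition of $M$. In this case $M$ is \emph{of type $\mathrm{III}_0$} if almost all components are non-transitive, and the flow is then essentially free. This material is used only in Section \ref{sec:classification}.

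\section{Ultraroots of corners in the category of operator spaces}\label{sec:os}\noindent
In this section we reduce the ultraroot problem to the exponent $1$. We begin by restating two known structure theorems for isometries in terms of Mazur maps.

\begin{lemma}\label{l:isometries}
Let $p\neq2$.
\begin{enumerate}
\item[(a)] If $T:L_p(M)\to L_p(N)$ is a surjective isometry, then so is $T^{(q)}$.
\item[(b)] If $T:L_p(V)\to L_p(V')$ is a surjective complete isometry between corners, then so is $T^{(q)}$.
\item[(c)] If $T:S_p^n\to L_p(N)$ is an isometry, then so is $T^{(q)}$.
\end{enumerate}
In particular $T^{(q)}$ is linear in all three cases.
\end{lemma}

\begin{proof}
(a) By D. Sherman's theorem \cite{Sh}, which for $p=1$ reduces to Kadison's, there are a unitary $w\in N$ and a Jordan $*$-isomorphism $J:M\to N$ with $T(\varphi^{1/p})=w(\varphi\circ J^{-1})^{1/p}$ for $\varphi\in M_*^+$. The map $J$ is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism. Hence $T^{(q)}$ is the isometry given by the same formula with $q$ in place of $p$.\smallskip

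(b) We may assume that $V=(M,e,f)$ and $V'$ are reduced. Then $1$ is a sum of projections subequivalent to $e$, and likewise for $f$. So if the Hilbert space $H$ is large enough, $1\otimes e$ and $1\otimes f$ are both equivalent to $1$ in $B(H)\overline\otimes M$, and the same holds for $V'$. The map $\mathrm{id}\otimes T$, defined on finitely supported matrices, extends to a surjective isometry $S$ between the amplified corners. These corners are identified with non-commutative $L_p$-spaces compatibly with the Mazur maps, so $S^{(q)}$ is a surjective linear isometry by (a). Since $S^{(q)}(e_{ij}\otimes x)=e_{ij}\otimes T^{(q)}(x)$ for all matrix units $e_{ij}$, the map $T^{(q)}$ is linear and completely isometric.\smallskip

(c) By the extension of Yeadon's theorem in \cite[Th.\ 3.1]{JRS}, $T(x)=wBJ(x)$, where $J:M_n\to N$ is a Jordan $*$-homomorphism, $B\in L_p(N)^+$ commutes with $J(M_n)$, and $w$ is a partial isometry such that $w^*w=J(1)$ is the support of $B$. Write $x=\sum\lambda_iu_i$ with $\lambda_i>0$ and pairwise orthogonal partial isometries $u_i$. The $J(u_i)$ are pairwise orthogonal partial isometries commuting with $B$, whence
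$$\mu_{p,q}(Tx)=wB^{p/q}\sum\lambda_i^{p/q}J(u_i)=wB^{p/q}J(\mu_{p,q}x).$$
Thus $T^{(q)}$ is linear, and it clearly preserves norms.
\end{proof}

The next proposition holds in two settings. In the first, the language is that of operator spaces and all triples $V=(M,e,f)$ are \emph{admissible}. In the second, the language is that of Banach spaces and $V$ is admissible if $e=f=1$. In both settings the admissible triples are closed under ultraproducts, and by Lemma \ref{l:isometries} $T^{(q)}$ is an isomorphism whenever $T:L_p(V)\to L_p(V')$ is one and $p\neq2$. The proof follows the pattern of Beth's definability theorem.

\begin{proposition}\label{p:transfer}
Let $p\ne2$, let $V,V'$ be admissible, and let $X\prec L_p(V)$ and $X'\prec L_p(V')$.
\begin{enumerate}
\item[(a)] The set $\mu_{p,q}(X)$ is a closed linear subspace, and $\mu_{p,q}(X)\prec L_q(V)$.
\item[(b)] If $T:X\to X'$ is an isomorphism, then so is $T^{(q)}:\mu_{p,q}(X)\to\mu_{p,q}(X')$.
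\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu=\mu_{p,q}$. We {\sc claim} that for every formula $F$ in $n$ variables and every $\eps>0$ there is a formula $G$ such that
\begin{equation}\label{eq:definable}
\bigl|F^{L_q(V)}(\mu a)-G^{L_p(V)}(a)\bigr|\le\eps
\end{equation}
for all admissible $V$ and all $n$-tuples $a$ in the unit ball of $L_p(V)$.

Let $\mathcal S$ be the compact space of complete $n$-types, and let $\Sigma\subset\mathcal S\times\R$ be the set of all pairs $(\mathrm{tp}(a),F^{L_q(V)}(\mu a))$ with $V$ and $a$ as above. The limit along an ultrafilter of a family of such pairs is realized in the corresponding ultraproduct, by \L o\'s's theorem and because $\mu$ commutes with ultraproducts. So $\Sigma$ is compact. Suppose that $a_1$ in $L_p(V_1)$ and $a_2$ in $L_p(V_2)$ have the same type. The Keisler--Shelah theorem gives an isomorphism $S:L_p(V_1)_\U\to L_p(V_2)_\U$ with $Sa_1=a_2$. Then $S^{(q)}:L_q(V_1)_\U\to L_q(V_2)_\U$ is an isomorphism sending $\mu a_1$ to $\mu a_2$, so $F$ takes the same value at these two tuples. Hence $\Sigma$ is the graph of a function on a compact subset of $\mathcal S$, and this function is continuous because its graph is compact. Formulas are uniformly dense in $C(\mathcal S)$, and the claim follows.\smallskip

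(a) Let $a$ be a tuple in the unit ball of $X$. For every formula $G$, the infima of $G(\cdot,a)$ over the unit balls of $X$ and of $L_p(V)$ agree. By \eqref{eq:definable} we get, for every formula $F$,
$$\inf\{F(y,\mu a):y\in\mu(X),\ \norm y\le1\}=\inf\{F(y,\mu a):y\in L_q(V),\ \norm y\le1\}.$$
The set $\mu(X)$ is closed and stable under multiplication by scalars. The choice $F(y,b_1,b_2)=\norm{y-\frac12(b_1+b_2)}$ shows that it is stable under midpoints. So it is a subspace, and it passes the Tarski--Vaught test.\smallskip

(b) The families $(x)_{x\in X}$ in $L_p(V)$ and $(Tx)_{x\in X}$ in $L_p(V')$ give the same value to every formula. Hence $T$ extends to an isomorphism $S:L_p(V)_\U\to L_p(V')_\U$, and $T^{(q)}$ is a restriction of the isomorphism $S^{(q)}$.
\end{proof}

\begin{theorem}\label{t:corners}
Let $1\le p<\infty$. If an ultrapower of an operator space $X$ is completely isometric to a corner of a non-commutative $L_p$-space, then so is $X$. Consequently these corners form an axiomatizable class of operator spaces.
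\end{theorem}

\begin{proof}
For $p=1$ this is the theorem of Henson, Raynaud and Rizzo \cite{HRR}. For $p=2$ the space $L_2(M_n\otimes M)$ is the Hilbert tensor product of $S_2^n$ and $L_2(M)$, so every closed subspace of $L_2(M)$ is completely isometric to $L_2(\ell_\infty(I))$ for some set $I$.

In the remaining cases let $X\prec X_\U=L_p(V)$. By Proposition \ref{p:transfer}(a), $X_1=\mu_{p,1}(X)$ is an elementary substructure of $L_1(V)$. It therefore satisfies the axioms of \cite{HRR}, and there is a surjective complete isometry $T:L_1(V')\to X_1$ for some triple $V'$. By Proposition \ref{p:transfer}(b), applied with the exponents $(1,p)$ in place of $(p,q)$, the map $T^{(p)}$ is a complete isometry of $L_p(V')$ onto $X$.
\end{proof}

To return from corners to non-commutative $L_p$-spaces we need a lemma, which will serve again in Section \ref{sec:classification}.

\begin{lemma}\label{l:square}
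Let $V=(M,e,f)$ be reduced. If $L_1(V)$ is separable and has an ultrapower isometric to the predual of a von Neumann algebra, then $e$ and $f$ are equivalent.
\end{lemma}

\begin{proof}
Let $(x_n)$ be dense in the unit ball of $L_1(V)$. Since $V$ is reduced, the supports of $\varphi=\sum2^{-n}|x_n|$ and $\psi=\sum2^{-n}|x_n^*|$ are $f$ and $e$. In particular $e$ and $f$ are $\sigma$-finite.

By hypothesis $fM^\U e$ is isometric to a von Neumann algebra for some $\U$. The element $w$ which corresponds to the unit is a partial isometry with $ww^*a=a=aw^*w$ for all $a\in fM^\U e$. By duality $xww^*=x=w^*wx$ for all $x\in eL_1(M^\U)f$. Hence $\varphi(f-ww^*)=\psi(e-w^*w)=0$. By Kaplansky's theorem $w$ is a strong$^*$ limit of contractions in $fM_\U e$. Passing to representatives we find contractions $u_k\in fMe$ with
$$\varphi(f-u_ku_k^*)\to0,\qquad\psi(e-u_k^*u_k)\to0.$$
Thus $u_ku_k^*\to f$ and $u_k^*u_k\to e$ in the weak$^*$ topology. Every normal trace $\tau_0:M^+\to[0,\infty]$ is weak$^*$ lower semicontinuous, so
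$$\tau_0(f)\le\liminf\tau_0(u_ku_k^*)=\liminf\tau_0(u_k^*u_k)\le\tau_0(e),$$
and by symmetry $\tau_0(e)=\tau_0(f)$. By the comparison theorem $e$ and $f$ are equivalent on every central summand on which one of them is finite. On the remaining summand they are properly infinite and $\sigma$-finite with the same central support, hence equivalent too.
\end{proof}

\begin{corollary}\label{c:separable}
A separable operator space is completely isometric to a non-commutative $L_p$-space if and only if one of its ultrapowers is.
\end{corollary}

\begin{proof}
Let $X$ be separable with $X_\U=L_p(N)$. The case $p=2$ was settled in the proof of Theorem \ref{t:corners}. If $p\neq2$, then $X=L_p(V)$ with $V$ reduced, by that theorem. The space $L_1(V)$ is separable, and $L_1(V)_\U$ is isometric to $L_1(N)$ by Lemma \ref{l:isometries}(b). Now apply Lemma \ref{l:square}. The converse is Raynaud's theorem.
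\end{proof}

\section{A separable counterexample in the category of Banach spaces}\label{sec:example}\noindent
A \emph{transposition} of $M$ is a linear $*$-anti-automorphism $\alpha$ with $\alpha^2=\mathrm{id}$. Its fixed point spaces $M^\alpha$ and $L_p(M)^\alpha$ are the ranges of the contractive projections $\frac12(\mathrm{id}+\alpha)$. Thus $M^\alpha$ is the dual of $L_1(M)^\alpha$, and $\mu_{p,q}$ maps $L_p(M)^\alpha$ onto $L_q(M)^\alpha$. A transposition of $M$ induces one of $M^\U$, again denoted by $\alpha$, and
$$(L_p(M)^\alpha)_\U=L_p(M^\U)^\alpha.$$

We call $\alpha$ \emph{central} if it fixes the centre of $M$ pointwise, and \emph{split} if there is a central projection $z$ with $\alpha(z)=1-z$. In the split case the maps
\begin{equation}\label{eq:split}
L_p(M)^\alpha\to L_p(zM),\qquad x\mapsto2^{1/p}zx,
\end{equation}
are surjective isometries which commute with the Mazur maps. Every transposition is the direct sum of a split and a central one. Indeed, if $z$ is maximal among the central projections orthogonal to their image, then $\alpha$ is central on $(1-z-\alpha(z))M$.\smallskip

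We shall construct a central transposition which splits in an ultrapower. The first lemma shows that the Banach space structure distinguishes the two kinds. Its commutator computation is familiar from the theory of rings with involution \cite{Her}.

\begin{lemma}\label{l:central}
Let $\alpha$ be a transposition of $M$ and let $B$ be the von Neumann algebra generated by $M^\alpha$.
\begin{enumerate}
\item[(a)] If $h,k\in M^\alpha$ and $x\in M$, then $[h,x]\in B$ and $[h,k]x\in B$.
\item[(b)] If $\alpha$ is central and $M^\alpha$ is isometric to a corner $fNe$ of a von Neumann algebra, then $B$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $hx+\alpha(x)h$ and $x+\alpha(x)$ belong to $M^\alpha$, and
$$[h,x]=(hx+\alpha(x)h)-(x+\alpha(x))h,\qquad[h,k]x=[h,kx]-k[h,x].$$

(b) The isometry preserves triple products. If $w\in fNe$ corresponds to $1\in M^\alpha$, then $fNe=N_2(w)$. We obtain a Jordan $*$-isomorphism $\pi$ of the von Neumann algebra $w^*wNw^*w$ onto $M^\alpha$. By St\o rmer's theorem \cite[Th.\ 3.3]{St} there is a projection $c$ in the centre of $B$ such that $c\pi$ is multiplicative and $(1-c)\pi$ is anti-multiplicative.

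Let $h=\pi(a)$, $k=\pi(b)$, and let $z$ be the central support of $[h,k]$ in $M$. By (a), $c$ commutes with $[h,k]$ and with $[h,k]x$, so $[h,k][c,x]=0$ for all $x\in M$. Replacing $x$ by $yx$ gives $[h,k]y[c,x]=0$ for all $x,y\in M$, that is, $z[c,x]=0$. Hence $zc$ is central in $M$, and $zc$ and $z(1-c)$ are fixed by $\alpha$. It follows that
$$zhk=zc\,\pi(ab)+z(1-c)\pi(ba)\in M^\alpha.$$
Therefore $zhk=\alpha(zhk)=zkh$, and $[h,k]=z[h,k]=0$.
\end{proof}

Next we express splitting in an ultrapower by a condition on $M$ itself. For $\varphi,\psi\in M_*^+$ put
$$\rho(\varphi,\psi)=\sup_u\bigl(\norm\varphi+\norm\psi-\norm{u\varphi u^*-\psi}\bigr),$$
where $u$ runs through the unitaries of $M$. Two positive normal functionals have orthogonal supports if and only if the norm of their difference is the sum of their norms. So $\rho(\varphi,\psi)=0$ if and only if the \emph{central} supports of $\varphi$ and $\psi$ are orthogonal. The map $u\mapsto u\varphi u^*$ is continuous from the strong$^*$ topology to the norm topology. By Kaplansky's theorem it therefore suffices to let $u$ run through the unitaries of a weak$^*$-dense unital C$^*$-subalgebra. In particular, in $M^\U$,
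\begin{equation}\label{eq:rho}
\rho([\varphi_i]_\U,[\psi_i]_\U)=\lim_\U\rho(\varphi_i,\psi_i).
\end{equation}

We say that $\alpha$ is \emph{asymptotically split} if for every $\alpha$-invariant $\varphi\in M_*^+$ and every $\eps>0$ there is $\psi\in M_*^+$ with
\begin{equation}\label{eq:asplit}
\norm{\varphi-\psi-\alpha(\psi)}<\eps\quad\text{and}\quad\rho(\psi,\alpha(\psi))<\eps.
\end{equation}
It is enough to check this for a dense set of invariant states $\varphi$.

\begin{lemma}\label{l:criterion}
If $\alpha$ is split on $M^\U$ for some ultrafilter $\U$, then it is asymptotically split on $M$. If it is asymptotically split on $M$, then it is split on $M^\U$ for every free ultrafilter $\U$ on $\N$.
\end{lemma}

\begin{proof}
Let $z\in M^\U$ be a central projection with $\alpha(z)=1-z$, and let $\varphi\in M_*^+$ be invariant. Write $z\varphi=[\psi_i]_\U$ with $\psi_i\ge0$. Since $\alpha(z\varphi)=(1-z)\varphi$, formula \eqref{eq:rho} shows that $\psi_i$ satisfies \eqref{eq:asplit} for $\U$-almost all $i$.

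Conversely, let $\alpha$ be asymptotically split, and suppose that it is central on a non-zero invariant summand $z_0M^\U$. Choose an invariant normal state $\varphi=[\varphi_n]_\U$ supported by $z_0$, with $\varphi_n$ positive and invariant. Choose $\psi_n$ according to \eqref{eq:asplit} for $\varphi_n$ and $\eps=1/n$, and put $\psi=[\psi_n]_\U$. Then $\varphi=\psi+\alpha(\psi)$, so the central support $c$ of $\psi$ satisfies $0\ne c\le z_0$, and hence $\alpha(c)=c$. But $c$ is orthogonal to $\alpha(c)$ by \eqref{eq:rho}, a contradiction.
\end{proof}

\begin{theorem}\label{t:example}
Let $1\le p<\infty$, $p\ne2$, and let $X_p$ be the separable Banach space defined by \eqref{eq:limit}. For every free ultrafilter $\U$ on $\N$ the ultrapower $(X_p)_\U$ is isometric to a non-commutative $L_p$-space, but $X_p$ is not isometric to any corner $eL_p(N)f$. In particular the class of corners is not axiomatizable in the language of Banach spaces.
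\end{theorem}

\begin{proof}
{\sc Step 1.} \emph{A factor with a transposition.} Recall that $N_k=2^{3^k}$. In $M_{N_k+1}$ consider
$$s_k=\mathrm{diag}(1,-1,\dots,-1),\qquad h_k=\mathrm{diag}\Bigl(\frac12,\frac1{2N_k},\dots,\frac1{2N_k}\Bigr).$$
Let $(P,\omega)$ be the infinite tensor product of the $(M_{N_k+1},\Tr(h_k\,\cdot))$. It is a factor, and $\omega(s_k)=0$. Let $B_m=M_{n_m}$ be the product of the first $m$ matrix algebras. The automorphism $\sigma=\bigotimes\mathrm{Ad}\,s_k$ and the tensor product $t$ of the matrix transpositions preserve $\omega$, so they extend to $P$, where they commute. Put
$$M=P\rtimes_\sigma\Z_2=P+Pv,\qquad\alpha(a+bv)=t(a)-v\,t(b),$$
where $v$ is the self-adjoint unitary implementing $\sigma$. Then $\alpha$ is a transposition of $M$.

The algebra $M$ is a factor. Indeed, if $a+bv$ is central, then $a$ is a scalar and $b\sigma(x)=xb$ for $x\in P$. Hence $b_m=bs_1\cdots s_m$ commutes with $B_m$, and for $y\in B_{m-1}$
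$$\omega(yb)=\omega(ys_1\cdots s_{m-1})\,\omega(s_m)\,\omega(b_m)=0.$$
As $m$ is arbitrary, $b=0$. In particular $\alpha$ is central.\smallskip

{\sc Step 2.} \emph{Finite dimensional subalgebras.} The algebra $A_m=B_m+B_mv$ is $\alpha$-invariant, and $c_m=s_1\cdots s_mv$ is a self-adjoint unitary in its centre with $\alpha(c_m)=-c_m$. With $z_m=\frac12(1+c_m)$ we have
$$A_m=B_mz_m\oplus B_m(1-z_m),\qquad\alpha(z_m)=1-z_m.$$
The sum of the matrix traces of the two summands is $a+bv\mapsto2\Tr(a)$, and densities in $A_m$ will refer to this trace. The $\omega$-preserving conditional expectation $E_m:P\to B_m$ extends to a conditional expectation $M\to A_m$ by $E_m(a+bv)=E_m(a)+E_m(b)v$. It commutes with $\alpha$, and $\norm{\varphi\circ E_m-\varphi}\to0$ for all $\varphi\in M_*$. If $\varphi=\varphi\circ E_l$ and $\varphi|_{A_l}$ has density $d$, then for $m>l$ the density of $\varphi|_{A_m}$ is
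\begin{equation}\label{eq:density}
d_m=d\,h_{l+1}\cdots h_m=2^{l-m}\sum_{S\subset\{l+1,\dots,m\}}N_S^{-1}\,d\,q_S.
\end{equation}
Here $N_S=\prod_{k\in S}N_k$, and $q_S$ is the joint spectral projection of $s_{l+1},\dots,s_m$ on which $s_k=-1$ exactly for $k\in S$. The $q_S$ commute with $d$.

By means of $E_m$ we regard $L_p(A_m)$ as a subspace of $L_p(M)$, compatibly with $\alpha$ and the Mazur maps. The spaces $L_p(A_m)^\alpha$ increase, their union is dense in $L_p(M)^\alpha$, and \eqref{eq:split} identifies $L_p(A_m)^\alpha$ with $S_p^{n_m}$. Since $c_{m-1}z_m=s_mz_m$, formula \eqref{eq:density} shows that the inclusions are the maps \eqref{eq:limit} when $p=1$, and hence, by the Mazur maps, for all $p$. Thus $X_p=L_p(M)^\alpha$.\smallskip

{\sc Step 3.} \emph{The transposition $\alpha$ is asymptotically split.} It suffices to consider an invariant state $\varphi=\varphi\circ E_l$. Let $d$ be its density in $A_l$, and let $\kappa$ be the ratio of the largest to the smallest non-zero eigenvalue of $d$. Fix $j>l$ and put $\psi=\varphi(z_j\,\cdot)$. Since $\varphi=\varphi\circ E_j$ and $z_j$ is central in $A_j$, the functional $\psi$ is positive and $\psi+\alpha(\psi)=\varphi$.

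Let $m>j$. The densities of $\psi$ and $\alpha(\psi)$ in $A_m$ are $z_jd_m$ and $(1-z_j)d_m$. Consider one of the two summands of $A_m$, on which $c_m=\epsilon\in\{1,-1\}$. There
$$c_jq_S=\epsilon\,(-1)^{|S\cap\{j+1,\dots,m\}|}\,q_S.$$
By \eqref{eq:density}, non-zero eigenvalues $a$ of $z_jd_m$ and $b$ of $(1-z_j)d_m$ in this summand have the form
$$a=2^{l-m}\lambda/N_S,\qquad b=2^{l-m}\lambda'/N_{S'},$$
where $\lambda,\lambda'$ are non-zero eigenvalues of $d$, and $S$ and $S'$ meet $\{j+1,\dots,m\}$ in sets of different parity. So the largest element $k$ of the symmetric difference of $S$ and $S'$ exceeds $j$. One of the ratios $a/b$ and $b/a$ is then at most
$$\kappa\,N_1\cdots N_{k-1}/N_k\le\kappa N_k^{-1/2}\le\kappa N_{j+1}^{-1/2}=:\delta.$$
Hence $|a-b|\ge(1-2\delta)(a+b)$, and this is also true if $a$ or $b$ is zero.

By Lidskii's inequality, the trace norm distance of two Hermitian matrices is at least the $\ell_1$-distance of their decreasingly ordered eigenvalues. Applying it in both summands we obtain, for every unitary $u\in A_m$,
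$$\norm{u\psi u^*-\alpha(\psi)}\ge\norm{uz_jd_mu^*-(1-z_j)d_m}_1\ge1-2\delta.$$
The unitaries of $\bigcup A_m$ are strong$^*$ dense in those of $M$, and $\delta$ does not depend on $m$. So $\rho(\psi,\alpha(\psi))\le2\delta$, which tends to $0$ as $j\to\infty$. By Lemma \ref{l:criterion}, $\alpha$ is split on $M^\U$, and \eqref{eq:split} shows that $(X_p)_\U=L_p(M^\U)^\alpha$ is isometric to a non-commutative $L_p$-space.\smallskip

{\sc Step 4.} \emph{The space $X_p$ is not a corner.} Suppose that $T:X_p\to eL_p(N)f$ is a surjective isometry. Then $T^{(1)}:L_1(M)^\alpha\to eL_1(N)f$ is a continuous, norm preserving bijection. By Lemma \ref{l:isometries}(c) it is linear on each $L_1(A_m)^\alpha$, hence linear. So $M^\alpha$ is isometric to $fNe$, and by Lemma \ref{l:central}(b) the elements of $M^\alpha$ commute with each other. This is absurd, since $M^\alpha$ contains all symmetric matrices of $B_1$.
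\end{proof}

\section{Separable Banach space ultraroots of non-commutative $L_p$-spaces}\label{sec:classification}\noindent
We now show that every separable counterexample arises from an asymptotically split transposition, and we identify these transpositions.

Let $R$ have separable predual and let $\alpha$ be a transposition of $R$. It acts on the centre $Z$ of $\widetilde R$ and commutes with the flow of weights. We realize $Z$ as $L_\infty(\Omega)$ for a standard measure space with a non-singular Borel action of $\R\times\Z_2$, writing $\theta_s(z)(\xi)=z(s\cdot\xi)$ and $\alpha(z)(\xi)=z(\xi')$. We say that $\alpha$ \emph{acts freely on the flow of weights} if $\xi'\neq\xi$ almost everywhere. Note that $\widehat{\alpha(\psi)}=\widehat\psi\circ\alpha$, so that by \eqref{eq:HS}
\begin{equation}\label{eq:rhoflow}
\rho(\psi,\alpha(\psi))=2\,\norm{\widehat\psi\wedge(\widehat\psi\circ\alpha)}\qquad(\psi\in R_*^+).
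\end{equation}

\begin{proposition}\label{p:flow}
A central transposition $\alpha$ of a non-zero von Neumann algebra $R$ with separable predual is asymptotically split if and only if $R$ is of type $\mathrm{III}_0$ and $\alpha$ acts freely on the flow of weights.
\end{proposition}

\begin{proof}
Suppose first that the condition fails. Being central, $\alpha$ preserves almost every ergodic component of the flow. So $\xi'$ lies in the orbit of $\xi$ at almost every point of a transitive component, and trivially also at the fixed points. Moreover $\xi'=t\cdot\xi$ implies $\xi'=(-t)\cdot\xi$. Hence there is $L>0$ such that
$$E=\{\xi:\xi'=t\cdot\xi\text{ for some }t\in[0,L]\}$$
has positive measure. This set is invariant under the flow, so its indicator is a non-zero central projection $z$ of $R$. The least admissible $t$ is an invariant measurable function on $E$. Thus on almost every ergodic component in $E$ the map $\alpha$ coincides with some $\theta_t$, $0\le t\le L$. The inequality in \eqref{eq:HS}, applied in each component, gives $\widehat\psi\circ\alpha\ge e^{-L}\widehat\psi$ on $zZ$ for every $\psi\in R_*^+$. By \eqref{eq:rhoflow},
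$$\rho(\psi,\alpha(\psi))\ge2e^{-L}\psi(z)=e^{-L}(\psi+\alpha(\psi))(z).$$
So \eqref{eq:asplit} fails for small $\eps$ if $\varphi$ is an invariant state with $\varphi(z)=1$.\smallskip

Now suppose that the condition holds. The flow is essentially free, and $\xi'=t\cdot\xi$ implies $2t\cdot\xi=\xi$. After removing a null set we may therefore assume that $\R\times\Z_2$ acts freely on $\Omega$. It suffices to verify \eqref{eq:asplit} for a faithful invariant normal state $\varphi$. Fix $n\in\N$. We {\sc claim} that there is a projection $z\in Z$ with
\begin{equation}\label{eq:almostinv}
\alpha(z)=1-z,\qquad\int_0^\infty e^{-s}\,\widehat\varphi(|\theta_{-s}(z)-z|)\,ds\le\frac2n.
\end{equation}
The free Borel flow on $\Omega/\Z_2$ has a Borel cross-section which meets every orbit, in points at least $n$ apart \cite[Cor.\ 1.2]{Ke}. Assigning to each point the nearest point of the cross-section on its orbit (the earlier one in case of a tie) cuts the orbits into intervals of length at least $n$. Each interval has two lifts to $\Omega$. Choose one of them in a Borel way, and let $y$ be the indicator of the union of the chosen lifts. Then $\alpha(y)=1-y$, and along each orbit the jumps of $y$ are at least $n$ apart. Consequently
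$$\frac1n\int_0^n|y((r-s)\cdot\xi)-y(r\cdot\xi)|\,dr\le\frac{2s}n\qquad(\xi\in\Omega,\ s>0).$$
Integrating against $e^{-s}ds$ and the probability measure $\widehat\varphi$, we see that $z=\theta_r(y)$ satisfies \eqref{eq:almostinv} for some $r$.\smallskip

It remains to replace $z$ by a projection of $R$. Let $h=h_\varphi$, let $\mathcal A$ be the abelian von Neumann algebra generated by $Z$ and the $h^{it}$, and let $Q=\mathcal A\cap R$ be its fixed point algebra under $\theta$. Both algebras are $\alpha$-invariant. Since $\theta_s(h^{it})=e^{-ist}h^{it}$, Landstad's theorem \cite{La} identifies $\mathcal A$ with $L_\infty(\R;Q)$ in such a way that $\log h$ is the coordinate function and $\theta_s(a)_t=a_{t-s}$. For a projection $q\in Q$ we have $qh=h_{q\varphi}$, whence $\tau(q\chi_{(e^t,\infty)}(h))=e^{-t}\varphi(q)$. It follows that
$$\tau(e_\varphi a)=\int_0^\infty\varphi(a_t)\,e^{-t}\,dt\qquad(a\in\mathcal A).$$
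By \eqref{eq:almostinv},
\begin{align*}
\int_0^\infty\!\!\int_0^\infty\varphi(|z_t-z_r|)\,e^{-t-r}\,dt\,dr
&=2\int_0^\infty\!\!\int_0^\infty\varphi(|z_{t+s}-z_t|)\,e^{-2t-s}\,dt\,ds\\
&\le2\int_0^\infty e^{-s}\,\widehat\varphi(|\theta_{-s}(z)-z|)\,ds\le\frac4n.
\end{align*}
So for some $r$ the projection $q=z_r\in Q$ satisfies $\tau(e_\varphi|z-q|)\le4/n$. Put $\psi=q\varphi$. Since $\alpha(e_\varphi)=e_\varphi$ and $z+\alpha(z)=1$,
$$\norm{\varphi-\psi-\alpha(\psi)}=\tau\bigl(e_\varphi|1-q-\alpha(q)|\bigr)\le2\tau(e_\varphi|z-q|)\le8/n.$$
Further $e_\psi=qe_\varphi$, so $\widehat\psi(\alpha(z))=\widehat\psi(1-z)=\tau(e_\varphi q(1-z))\le4/n$. By \eqref{eq:rhoflow}, $\rho(\psi,\alpha(\psi))\le16/n$. As $n$ is arbitrary, $\alpha$ is asymptotically split.
\end{proof}

For the next lemma we use the classification of G. Horn and E. Neher \cite{Ho,HN}. It states that every JBW$^*$-triple is isometric to an $\ell_\infty$-sum
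\begin{equation}\label{eq:HN}
\Bigl(\bigoplus_jD_j\overline\otimes C_j\Bigr)\oplus fN\oplus R^\alpha,
\end{equation}
where the $D_j$ are abelian von Neumann algebras, the $C_j$ are Cartan factors, $f$ is a projection in a von Neumann algebra $N$, and $\alpha$ is a transposition of a von Neumann algebra $R$ such that $R^\alpha$ has no summand of type I. A Cartan factor is called \emph{rectangular} if it is isometric to some $B(H,K)$.

\begin{lemma}\label{l:triples}
Let $Y$ be a Banach space having an ultrapower isometric to the predual of a von Neumann algebra. Then $Y$ is isometric to $L_1(V)\oplus_1L_1(R)^\alpha$, where $L_1(V)$ is a corner, $\alpha$ is a central and asymptotically split transposition of $R$, and $R^\alpha$ generates $R$.
\end{lemma}

\begin{proof}
Let $\mathcal W=(Y_\U)^*$ be isometric to a von Neumann algebra. The space $W=Y^*$ is contractively complemented in $\mathcal W$, so it is a JBW$^*$-triple and has the form \eqref{eq:HN}. Moreover $W_\U$ is a weak$^*$-dense subtriple of $\mathcal W$ (cf.\ \cite[Prop.\ 5.5]{BM}). Indeed, by separate weak$^*$-continuity the annihilator of $Y_\U$ in the JBW$^*$-triple $(W_\U)^{**}$ is an ideal, and $\mathcal W$ is the quotient by this ideal.\smallskip

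We first show that all $C_j$ are rectangular. A non-rectangular Cartan factor $C$ contains a tripotent $u_0$ of rank two for which $S=C_2(u_0)$ is a spin factor of dimension $d$, with $3\le d\le\infty$ and $d\ne4$. Namely, $d=3$ for symmetric operators, $d=6$ for antisymmetric operators, $S=C$ for spin factors, and $d=8$ and $d=10$ for the two exceptional factors. As a Jordan algebra $S$ is simple, and $S=\C1\oplus S_0$, where the product of any two elements of $S_0$ is a scalar. All associators
$$[x,y,z]=(x\circ y)\circ z-x\circ(y\circ z)$$
lie in $S_0$. Thus, if the letters $a,b,a_i,b_k$ stand for associators in independent variables, $S$ satisfies the multilinear identity
\begin{equation}\label{eq:id1}
[a\circ b,x,y]=0.
\end{equation}
If $d=3$ it also satisfies, with any fixed bracketing of the products,
\begin{equation}\label{eq:id2}
\det(a_i\circ b_k)_{i,k=1}^3=0.
\end{equation}
In a matrix algebra $[x,y,z]=\frac14[y,[x,z]]$, and these elements span the matrices of trace zero. Hence \eqref{eq:id1} fails in $M_3$ (take $a=b=\mathrm{diag}(1,-1,0)$), and \eqref{eq:id2} fails in $M_2$ (take the Pauli matrices).

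Suppose that $D\overline\otimes C$ is a non-zero summand of $W$, and put $u=1\otimes u_0$. Multilinear identities pass from $S$ to $D\otimes S$, to its weak$^*$ closure $W_2(u)$, to $(W_2(u))_\U$, and to the weak$^*$ closure $\mathcal W_2(u)$ of the latter. Now $\mathcal W_2(u)$ is Jordan isomorphic to a von Neumann algebra $\mathcal N$. By \eqref{eq:id1}, $\mathcal N$ contains no copy of $M_3$, so its irreducible representations have dimension at most two. They are injective on the simple unital subalgebra $S$. Hence $d=3$, and $\mathcal N$ is not abelian. But then $\mathcal N$ contains a copy of $M_2$, which contradicts \eqref{eq:id2}.\smallskip

So the first two summands in \eqref{eq:HN}, together with the split part of $R^\alpha$, form a corner of a von Neumann algebra. By uniqueness of the predual, $Y=L_1(V)\oplus_1L_1(R)^\alpha$ with $\alpha$ central. Since $R^\alpha$ has no summand of type I, the halving lemma \cite[5.2.14]{HOS} provides a projection $q$ and a self-adjoint unitary $h$ in $R^\alpha$ with $hqh=1-q$. For $k=2q-1$ the commutator $[h,k]=2hk$ is invertible. By Lemma \ref{l:central}(a), $R^\alpha$ generates $R$.

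Finally let $z_0R^\U$ be the summand of $R^\U$ on which $\alpha$ is central. Then $(z_0R^\U)^\alpha$ is an $\ell_\infty$-summand of $\mathcal W$, hence isometric to a von Neumann algebra. Lemma \ref{l:central}(b) gives $z_0[h,k]=0$, so $z_0=0$. Thus $\alpha$ is split on $R^\U$, and asymptotically split on $R$ by Lemma \ref{l:criterion}.
\end{proof}

\begin{theorem}\label{t:classification}
Let $1\le p<\infty$, $p\neq2$. For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some ultrapower of $X$ is isometric to a non-commutative $L_p$-space.
\item[(ii)] $X$ is isometric to $L_p(N)\oplus_pL_p(R)^\alpha$, where $N$ and $R$ are von Neumann algebras with separable predual, $R$ is zero or of type $\mathrm{III}_0$, and $\alpha$ is a central transposition of $R$ acting freely on the flow of weights.
\end{enumerate}
The space in {\rm(ii)} is itself isometric to a non-commutative $L_p$-space if and only if $R=0$.
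\end{theorem}

\begin{proof}
Let $N,R,\alpha$ be as in (ii), put $Y_q=L_q(N)\oplus_qL_q(R)^\alpha$, and let $\U$ be a free ultrafilter on $\N$. By Proposition \ref{p:flow} and Lemma \ref{l:criterion} there is a central projection $z\in R^\U$ with $\alpha(z)=1-z$. By \eqref{eq:split},
\begin{equation}\label{eq:Yq}
Y_q\prec(Y_q)_\U=L_q(N^\U\oplus zR^\U)
\end{equation}
for all $q$, and the Mazur maps of the right-hand side carry the spaces $Y_q$ onto each other. In particular (ii) implies (i).\smallskip

Assume (i), so that $X\prec L_p(M)$ for some $M$. We apply Proposition \ref{p:transfer} in the language of Banach spaces. The separable space $Y=\mu_{p,1}(X)$ is an elementary substructure of $L_1(M)$. By the Keisler--Shelah theorem it has an ultrapower isometric to a von Neumann predual, so $Y=L_1(V)\oplus_1L_1(R)^\alpha$ as in Lemma \ref{l:triples}. An $\ell_1$-summand of a von Neumann predual is again such a predual. Hence Lemma \ref{l:square} applies, and $L_1(V)=L_1(N)$ for some $N$.

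Since $L_1(R)^\alpha$ is separable, $R$ has a faithful invariant normal state, and $R^\alpha$ is weak$^*$-separable. As $R^\alpha$ generates $R$, the algebra $R$ is $\sigma$-finite and countably generated, so its predual is separable. By Proposition \ref{p:flow}, $R$ and $\alpha$ are as in (ii). We have found an isometry $T$ of $Y_1$ onto $Y$. By \eqref{eq:Yq} and Proposition \ref{p:transfer}(b), $T^{(p)}$ is an isometry of $Y_p$ onto $X$. This proves (ii).\smallskip

Suppose finally that $Y_p$ is isometric to a non-commutative $L_p$-space. By \eqref{eq:Yq} and Proposition \ref{p:transfer}(b), $Y_1$ is isometric to a von Neumann predual, so $R^\alpha$ is isometric to a von Neumann algebra. Both parts of Lemma \ref{l:central} together give $[h,[h,x]]=0$ for all self-adjoint $h\in R^\alpha$ and all $x\in R$. Then $e^{ith}xe^{-ith}=x+it[h,x]$ is bounded in $t$, so $[h,x]=0$. Thus $R^\alpha$ lies in the centre of $R$, and every $x\in R$ satisfies the quadratic equation
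$$x^2-(x+\alpha(x))x+\alpha(x)x=0$$
with central coefficients. A non-zero algebra of type III contains a unital copy of $M_3$, for which this is impossible. Hence $R=0$.
\end{proof}

\end{document}
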